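\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem{hypothesis}[mydef]{Hypothesis}
\newtheorem{defin}[mydef]{Definition}
\newtheorem{remark}[mydef]{Remark}
\newtheorem{notation}[mydef]{Notation}
\newtheorem{fact}[mydef]{Fact}

\newcommand{\fct}[2]{{}^{#1}#2}
\newcommand{\ba}{\bar{a}}
\newcommand{\bb}{\bar{b}}
\newcommand{\bc}{\bar{c}}
\newcommand{\bd}{\bar{d}}
\newcommand{\bm}{\bar{m}}
\newcommand{\bx}{\bar{x}}
\newcommand{\by}{\bar{y}}
\newcommand{\bz}{\bar{z}}
\newcommand{\bI}{\bar{I}}
\newcommand{\sea}{\mathfrak{C}}
\newcommand{\cs}{\mathfrak{s}}
\newcommand{\ct}{\mathfrak{t}}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\rest}{\upharpoonright}
\newcommand{\gtp}{\operatorname{gtp}}
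\newcommand{\LS}{\operatorname{LS}}
\newcommand{\op}{\mathrm{op}}

\title{Shelah's dichotomy for unstable abstract elementary classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend to abstract elementary classes (AECs) Shelah's theorem that instability has only two causes. The role of formulas is played by sets of Galois types. We prove in ZFC, and without assuming tameness:

\begin{thm}[The dichotomy]\label{main-ab}
  Let $K$ be an AEC with amalgamation. The following are equivalent:
  \begin{enumerate}
  \item $K$ has the order property.
  \item $K$ has the independence property or the strict order property.
  \item Some formula $\phi (x, \by)$, where $x$ is a single variable, has the independence property or the strict order property.
  \end{enumerate}
\end{thm}

For tame classes, this describes stability in the sense of counting types:

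\begin{thm}\label{tame-ab}
  An $\LS (K)$-tame AEC $K$ with amalgamation is Galois stable in some $\lambda \ge \LS (K)$ if and only if it has neither the independence property nor the strict order property.
\end{thm}

The strict order property gives an invariant partial order with arbitrarily long chains. In contrast with the first-order case, one cannot ask for a linear order:

\begin{thm}\label{example-ab}
  There is a universal class with a monster model which has the order property but not the independence property, and in which every linear quasi-order that is invariant over a set has boundedly many classes.
\end{thm}
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The classification of first-order theories starts from two theorems of Shelah \cite{sh10}. The first is that a theory is unstable if and only if it has the order property. The second is that a theory has the order property if and only if it has the independence property or the strict order property (see \cite[Theorem II.4.7]{shelahfobook}). The second theorem organizes the study of unstable theories. It explains why dependent theories are governed by order, and why a theory that is both simple and dependent is stable.

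Vasey \cite{vasey} proved the first theorem for tame abstract elementary classes (AECs) with amalgamation. His tool was the Galois Morleyization, an expansion in which Galois types become formulas. Much is now known on the stable side: see \cite{lrv} for forking and \cite{openai} for the recently announced proof of the eventual categoricity conjecture. The unstable side is far less developed. Boney and Vasey \cite{survey} list the search for further dividing lines among the main directions for the subject, and they suggest that locality hypotheses stronger than tameness may be needed.

In this paper, we prove the second theorem for every AEC with amalgamation. No locality hypothesis and no large cardinal is used. A \emph{formula} will be a set of Galois types of some fixed, possibly infinite, length. It has the order property, the independence property, or the strict order property if the usual pattern occurs with every length (Definition \ref{props-def}).

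Let us explain the difficulty. The classical proof starts with a tuple that cuts an indiscernible sequence in two. If the strict order property fails, two adjacent truth values can be exchanged. Finitely many exchanges produce any finite pattern, and compactness does the rest. In an AEC, short patterns mean nothing: in the class of pure sets, the formula $\bigvee_{i < \theta} x = y_i$ shatters every set of size $\theta$. We have to produce more alternations than the Hanf number of the formula, so the exchanges must be iterated transfinitely. To get through limit stages, each exchange must preserve a Galois type over everything built so far, including the neighborhood of the cut. But an exchange that preserves so much only creates an alternation for a new and longer formula, whose Hanf number is larger again. The proof gets out of this circle in three steps:

\begin{enumerate}
\item We describe a tuple and the two sides of its cut by an Ehrenfeucht-Mostowski blueprint. We call this a \emph{configuration}. Chains of configurations have limits, and the cut survives in the limit.
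\item If the independence property fails, then for one formula at a time we can extend a configuration until no further alternation can be added (Lemma \ref{max-lem}).
\item We do this $\omega$ many times, each time for the formula that describes the previous configuration. The conjunction of the resulting formulas has the strict order property, because the $(n+1)$th conjunct forces the $n$th one to be monotonic (Theorem \ref{dichotomy}).
\end{enumerate}

We also prove that the order property and the independence property are always witnessed by a formula in one variable (Theorem \ref{one-var}). Among the consequences of the dichotomy are that a class with the order property but not the tree property has the independence property, and that a class with the order property but not the independence property can only have universal models where linear orders do (Corollary \ref{consequences}).

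The closest earlier result that we know of is due to Dmitrieva, Gallinaro, and Kamsma \cite{dgk}. They show that a thick positive theory has the order property if and only if it has the independence property or $\mathrm{SOP}_1$. Positive logic satisfies the compactness theorem. In AECs, Grossberg and Mazari-Armida \cite{gma} have studied the tree property, and Yang \cite{yang} has studied a version of dependence defined by counting types. Several of our tools are borrowed. Increasing chains of blueprints are used by Shelah in \cite{sh394}, and the view of blueprints as functors is from \cite{makkai-pare}. The idea of using dependence to exhaust the ways in which a tuple can cut indiscernible sequences appears, for first-order theories, in \cite{sh900} and \cite{simon}. The reduction to one variable is modeled on Shelah's proof that saturated models are model-homogeneous \cite[Lemma II.1.14]{shelahaecbook}. The class in Theorem \ref{example-ab} is a discrete form of Keisler's randomization \cite{keisler} of a linear order.

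Section \ref{prelim-sec} contains background, mostly on blueprints. The three properties are defined in Section \ref{props-sec}. The dichotomy is proven in Section \ref{dichotomy-sec} and the reduction to one variable in Section \ref{one-var-sec}, where we also deduce Theorems \ref{main-ab} and \ref{tame-ab}. Section \ref{orders-sec} has the applications and the proof of Theorem \ref{example-ab}. Note the two global hypotheses, \ref{monster-hyp} and \ref{op-hyp}.

We close with a comparison to the first-order theorem. Our formulas are infinitary, so our strict order property says that some \emph{invariant} partial order has arbitrarily long chains. For an elementary class this amounts to the strong order property of \cite{sh500}, which is weaker than having a \emph{definable} such order (the two agree for dependent theories). Moreover, the formula that we produce has more parameter variables than the one we start with. Theorem \ref{dichotomy} bounds their number by the next fixed point of the beth function, and we do not know whether this is optimal. Finally, the proof uses amalgamation throughout.

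\section{Preliminaries}\label{prelim-sec}

We assume familiarity with the basics of AECs, as in \cite{baldwin} or \cite[Section 2]{vasey}.

\subsection{Cardinals and linear orders}

For $\theta$ an infinite cardinal, $h (\theta) := \beth_{(2^\theta)^+}$. If $\kappa = \beth_\kappa$ and $\theta < \kappa$, then $h (\theta) < \kappa$.

For linear orders $I$ and $J$, we write $I + J$ for $I$ followed by $J$, $I^{\op}$ for the reverse of $I$, and $J \cdot I$ for the result of replacing each point of $I$ by a copy of $J$. Orders may be empty. If $\mu$ is an infinite cardinal, we identify $2 \cdot \mu$ with $\mu$, so that the first points of the pairs are the even ordinals.

\subsection{The monster model}

Until Definition \ref{random-def}, we assume:

\begin{hypothesis}\label{monster-hyp}
  $K$ is an AEC with amalgamation, joint embedding, and no maximal models. We work inside a monster model $\sea$ of $K$.
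\end{hypothesis}

Tuples may be infinite, and $\gtp (\ba)$ is the Galois type of $\ba$ over the empty set. Two tuples have the same Galois type if and only if an automorphism of $\sea$ takes one to the other. The Galois types of a given length form a set. A \emph{copy} of $M \in K$ is a $K$-embedding of $M$ into $\sea$, which we usually treat as an inclusion. Any two copies of $M$ are conjugate, and if $M \le N$ then any copy of $M$ extends to a copy of $N$.

\begin{remark}\label{jep-rmk}
  Only amalgamation is a real assumption. In an AEC with amalgamation, embedding into a common model is an equivalence relation with only a set of classes. Each class is an AEC, and those with arbitrarily large models satisfy Hypothesis \ref{monster-hyp}. We say that an AEC with amalgamation has one of the properties of Definition \ref{props-def} if one of these classes has it.
\end{remark}

\subsection{Blueprints}

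\begin{defin}
  Let $k \in \{1, 2\}$. A \emph{blueprint in $k$ variables} is a functor $\Phi$, from $k$-tuples of linear orders (with order embeddings) to $K$ (with $K$-embeddings), which preserves directed colimits. When $k$ is not mentioned, it is $1$. The \emph{size} of $\Phi$ is $|\Phi| := \LS (K) + \sum_{n < \omega} \|\Phi (n, \ldots, n)\|$. A \emph{morphism} of blueprints is a natural transformation.
\end{defin}

Since $K$ has directed colimits, it suffices to define blueprints and their morphisms on finite orders. For the same reason, a chain of blueprints and morphisms has a colimit, computed separately at each tuple of orders.

\begin{notation}
  When $J$ is a suborder of $I$, we identify $\Phi (J)$ with its image in $\Phi (I)$. In particular, $\Phi (\emptyset) \le \Phi (I)$. If $\bb$ is a tuple from $\Phi (1)$ and $i \in I$, then $\bb_i$ is the image of $\bb$ in $\Phi (I)$ under the map induced by $0 \mapsto i$.
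\end{notation}

Blueprints are obtained by Morley's method \cite{morley}. The next statement is a standard form of it, but we recall the proof because we rely on the exact formulation.

\begin{fact}[Extraction]\label{extraction}
  Let $\theta \ge \LS (K)$ and $\lambda \ge h (\theta)$. Let $F$ be a functor from $k$-tuples of linear orders to sets which preserves directed colimits and has values of size at most $\theta$ on finite orders. Let $f : F (\lambda, \ldots, \lambda) \to \sea$ be a function.

  Then there are a blueprint $\Psi$ in $k$ variables with $|\Psi| \le \theta$ and a natural family of functions $e : F \to \Psi$ with the following property. For every $k$-tuple $\bI$ of finite orders, there are order embeddings $\bar{u} : \bI \to (\lambda, \ldots, \lambda)$ and a $K$-embedding $g : \Psi (\bI) \to \sea$ such that
  \begin{equation}\label{extraction-eq}
    g \circ e_{\bI} = f \circ F (\bar{u}).
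  \end{equation}
\end{fact}
\begin{proof}
  Assume first that $k = 1$. For a finite $w \subseteq \lambda$, let $\iota_w : |w| \to \lambda$ be its increasing enumeration and let $f_w := f \circ F (\iota_w)$. By induction on $|w|$, choose $N_w \le \sea$ and a surjection $\pi_w : \theta \to N_w$ so that $N_w$ contains the range of $f_w$ and every $N_v$ with $v \subsetneq w$. The \emph{color} of $w$ consists of the atomic diagram of $\seq{\pi_w (\alpha) : \alpha < \theta}$, the relation $f_w (z) = \pi_w (\beta)$ between $z$ and $\beta$, and, for each $v \subseteq w$ (named by its position in $w$), the relation $\pi_v (\alpha) = \pi_w (\beta)$ between $\alpha$ and $\beta$. There are at most $2^\theta$ colors. By Morley's iteration of the Erd\H{o}s-Rado theorem, there are sets $w_n \in [\lambda]^n$, for $n < \omega$, such that every $m$-element subset of $w_n$ has the same color as $w_m$.

  Let $\Psi (n) := N_{w_n}$ and $e_n := f_{w_n}$. An order embedding $m \to n$ picks out a subset $v$ of $w_n$. We send it to the map $\pi_{w_m} (\alpha) \mapsto \pi_v (\alpha)$, which is an isomorphism from $N_{w_m}$ onto $N_v \le N_{w_n}$. The agreement of colors says that $\Psi$ is a functor and that $e$ is natural. Equation (\ref{extraction-eq}) holds with $g$ the inclusion.

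  If $k = 2$, apply the first case to $I \mapsto F (I, I)$ to get $\Psi_0$, and let $\Psi (I, J) := \Psi_0 (I + J)$. The map $e$ is the composition $F (I, J) \to F (I + J, I + J) \to \Psi_0 (I + J)$.
\end{proof}

\begin{remark}\label{extraction-rmk}
  We will often take $F$ to be the disjoint union of two blueprints, with $f$ a $K$-embedding on each. By (\ref{extraction-eq}) and coherence, $e$ is then a morphism on each. Since $g$ is injective, two elements of $F (\bI)$ that are identified by $f \circ F (\bar{u})$ for every $\bar{u}$ are also identified by $e_{\bI}$.
\end{remark}

\section{Three properties of formulas}\label{props-sec}

\subsection{Definitions}

\begin{defin}
  A \emph{formula} $\phi (\bx, \by)$ is a set of Galois types of length $\ell (\bx) + \ell (\by)$. We write $\models \phi[\ba, \bb]$ if $\gtp (\ba \bb) \in \phi$, and $\phi (\sea, \bb)$ for $\{\ba : {\models \phi[\ba, \bb]}\}$.
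\end{defin}

Up to equivalence, these are the infinitary quantifier-free formulas of the Galois Morleyizations of $K$ \cite[Section 3]{vasey}. They define exactly the relations on $\sea$ that are invariant under automorphisms.

\begin{defin}\label{props-def}
  Let $\phi (\bx, \by)$ be a formula.
  \begin{enumerate}
  \item $\phi$ has the \emph{order property} if for every cardinal $\mu$ there is $\seq{\ba_i \bb_i : i < \mu}$ such that $\models \phi[\ba_i, \bb_j]$ if and only if $i < j$.
  \item $\phi$ has the \emph{independence property} if there are a blueprint $\Phi$ and a tuple $\bb$ from $\Phi (1)$ such that for every cardinal $\mu$, every copy of $\Phi (\mu)$, and every $s \subseteq \mu$, there is $\ba$ with $s = \{i < \mu : {\models \phi[\ba, \bb_i]}\}$.
  \item $\phi$ has the \emph{strict order property} if for every cardinal $\mu$ there is $\seq{\bb_i : i < \mu}$ such that $\phi (\sea, \bb_i) \subsetneq \phi (\sea, \bb_j)$ whenever $i < j$.
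  \end{enumerate}
  $K$ has one of these properties if some formula has it.
\end{defin}

In the independence property we require the shattered sequence to be indiscernible in a strong sense. This makes the dichotomy stronger than if we only asked for arbitrarily large shattered sets.

\begin{remark}\label{op-rmk} \
  \begin{enumerate}
  \item\label{op-same} $K$ has the order property in our sense if and only if it has it in the sense of \cite[Definition 4.3]{vasey}. The latter asks for arbitrarily long sequences $\seq{\bc_i : i < \mu}$, of tuples of a fixed length, in which no increasing pair has the Galois type of a decreasing pair. Given such a sequence, let $\phi$ be the set of types of increasing pairs, $\ba_i := \bc_{2i + 1}$, and $\bb_i := \bc_{2i}$. There is only a set of possible $\phi$, so one of them works for all $\mu$. For the converse, let $\bc_i := \ba_i \bb_i$.
  \item\label{easy-dir} Each of the other two properties implies the order property. For the independence property, use final segments for $s$. For the strict order property, pick $\ba_i \in \phi (\sea, \bb_{i + 1}) \setminus \phi (\sea, \bb_i)$.
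  \end{enumerate}
\end{remark}

\subsection{Witnessing by blueprints}

\begin{lem}\label{op-blueprint}
  If $\phi (\bx, \by)$ has the order property, then there are a blueprint $\Phi$ of size at most $\theta := \LS (K) + |\ell (\bx \by)|$ and tuples $\ba$, $\bb$ from $\Phi (1)$ such that, in any copy of any $\Phi (I)$, $\models \phi[\ba_i, \bb_j]$ if and only if $i < j$.
\end{lem}
\begin{proof}
  Apply Fact \ref{extraction} with $F (I) := I \times \ell (\bx \by)$ and with $f$ listing a witness of length $h (\theta)$. The conclusion only involves two indices at a time, so it follows from (\ref{extraction-eq}).
\end{proof}

\begin{lem}[Alternation]\label{alt-lem}
  Let $\phi (\bx, \by)$ be a formula, $\Phi$ a blueprint, $\bb$ a tuple from $\Phi (1)$, and $\theta \ge |\Phi| + |\ell (\bx)|$. The following are equivalent:
  \begin{enumerate}
  \item\label{alt-1} $\Phi$ and $\bb$ witness that $\phi$ has the independence property.
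  \item\label{alt-2} There are a copy of $\Phi (h (\theta))$ and a tuple $\ba$ such that $\models \phi[\ba, \bb_i]$ if and only if $i$ is even.
  \item\label{alt-3} There are a blueprint $\Psi$, a morphism from $I \mapsto \Phi (2 \cdot I)$ to $\Psi$, and a tuple $\ba$ from $\Psi (\emptyset)$ such that, in any copy of any $\Psi (I)$ and for any $t \in 2 \cdot I$, $\models \phi[\ba, \bb_t]$ if and only if $t$ is the first point of its pair.
  \end{enumerate}
\end{lem}
\begin{proof}
  That (\ref{alt-1}) implies (\ref{alt-2}) is trivial. To get (\ref{alt-3}) from (\ref{alt-2}), apply Fact \ref{extraction} to $F (I) := \Phi (2 \cdot I) \sqcup \ell (\bx)$, with $f$ given by the copy and by $\ba$. Now assume (\ref{alt-3}), let $s \subseteq \mu$, and take a copy of $\Psi (\mu)$. Let $t_i$ be the first point of the $i$th pair if $i \in s$, and the second point otherwise. The embedding $i \mapsto t_i$ gives a copy of $\Phi (\mu)$ on which $\ba$ cuts out $s$. All copies of $\Phi (\mu)$ are conjugate, so (\ref{alt-1}) holds.
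\end{proof}

\section{The dichotomy}\label{dichotomy-sec}

In this section, we fix a witness to the order property:

\begin{hypothesis}\label{op-hyp} \
  \begin{enumerate}
  \item $\phi (\bx, \by)$ has the order property and $\theta := \LS (K) + |\ell (\bx \by)|$.
  \item $\Phi$, $\ba$, and $\bb$ are as given by Lemma \ref{op-blueprint}.
  \end{enumerate}
\end{hypothesis}

\subsection{Configurations}

A configuration describes a tuple lying in a cut of the sequence given by $\Phi$. The index order has the form $D + I + J + E$, with the cut between $I$ and $J$. The outer parts $D$ and $E$ are fixed, and the tuple may behave arbitrarily on them. The inner parts $I$ and $J$ can be stretched at will.

\begin{defin}
  A \emph{configuration} $\cs$ consists of:
  \begin{enumerate}
  \item Disjoint linear orders $D_\cs$ and $E_\cs$.
  \item A blueprint $\Theta_\cs$ in two variables.
  \item A morphism $e_\cs$ from the blueprint $(I, J) \mapsto \Phi (D_\cs + I + J + E_\cs)$ to $\Theta_\cs$.
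  \item A tuple $\bc_\cs$ from $\Theta_\cs (\emptyset, \emptyset)$ of length $\ell (\bx)$.
  \end{enumerate}
  Its \emph{size} is $|\cs| := \theta + |\Theta_\cs| + |D_\cs| + |E_\cs|$.

  An \emph{extension} of $\cs$ is a configuration $\ct$ together with a morphism $j : \Theta_\cs \to \Theta_\ct$ such that $D_\cs$ is an initial segment of $D_\ct$, $E_\cs$ is a final segment of $E_\ct$, $j (\bc_\cs) = \bc_\ct$, and $j \circ e_\cs$ is the restriction of $e_\ct$. We write $\cs \le \ct$ and leave $j$ implicit.
\end{defin}

In a chain $\seq{\cs_i : i < \delta}$ of configurations, the morphisms are understood to commute. Such a chain has a \emph{limit}, obtained by taking the union of the $D_{\cs_i}$, the union of the $E_{\cs_i}$, and the colimit of the $\Theta_{\cs_i}$. The morphisms $e_{\cs_i}$ combine because $\Phi$ preserves directed colimits. The limit extends each $\cs_i$ and has size at most $|\delta| + \sup_{i < \delta} |\cs_i|$.

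\begin{defin}
  Let $\cs$ be a configuration. Fix a copy of $\Phi (L)$, where $L$ has $D_\cs + Y + Z + E_\cs$ as a suborder. A tuple $\bd$ \emph{follows $\cs$ on $(Y, Z)$} if there is a $K$-embedding $g : \Theta_\cs (Y, Z) \to \sea$ such that $g (\bc_\cs) = \bd$ and $g \circ e_\cs$ is the inclusion of $\Phi (D_\cs + Y + Z + E_\cs)$ into $\sea$.
\end{defin}

\begin{remark}\label{follow-rmk} \
  \begin{enumerate}
  \item\label{follow-ex} Some tuple follows $\cs$ on $(Y, Z)$, since copies can be extended.
  \item\label{follow-mon} If $\cs \le \ct$, $\bd$ follows $\ct$ on $(Y, Z)$, $Y' \subseteq Y$, and $Z' \subseteq Z$, then $\bd$ follows $\cs$ on $(Y', Z')$. To see this, compose $g$ with $\Theta_\cs (Y', Z') \to \Theta_\ct (Y, Z)$.
  \item\label{follow-type} Let $\bm$ enumerate $\Phi (D_\cs + Y + Z + E_\cs)$. Then $\bd$ follows $\cs$ on $(Y, Z)$ if and only if $\gtp (\bd \bm)$ is the Galois type of $\bc_\cs e_\cs (\bm)$ in $\Theta_\cs (Y, Z)$. Thus once the order types of $Y$ and $Z$ are fixed, following $\cs$ is expressed by a formula.
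  \end{enumerate}
\end{remark}

The next lemma turns an actual tuple into a configuration. It is important that $\bd$ only has to follow $\ct$ on sets whose length is determined by the size of $\ct$.

\begin{lem}\label{capture-lem}
  Let $\ct$ be a configuration. Fix a copy of
  $$\Phi (D_\ct + P + Y + Z + Q + E_\ct),$$
  where $Y$ and $Z$ have order type $h (|\ct|)$ and $|P| + |Q| \le |\ct|$. Assume that $\bd$ follows $\ct$ on $(Y, Z)$. Then there is $\ct' \ge \ct$ such that:
  \begin{enumerate}
  \item $|\ct'| = |\ct|$, $D_{\ct'} = D_\ct + P$, and $E_{\ct'} = Q + E_\ct$.
  \item\label{capture-2} There is a $K$-embedding $g_0 : \Theta_{\ct'} (\emptyset, \emptyset) \to \sea$ such that $g_0 (\bc_{\ct'}) = \bd$ and $g_0 \circ e_{\ct'}$ is the inclusion of $\Phi (D_{\ct'} + E_{\ct'})$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $g$ witness that $\bd$ follows $\ct$ on $(Y, Z)$. Let
  $$F (I, J) := \Theta_\ct (I, J) \sqcup \Phi (D_\ct + P + I + J + Q + E_\ct),$$
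  and let $f : F (Y, Z) \to \sea$ be $g$ on the first part and the inclusion on the second. Fact \ref{extraction} gives a blueprint $\Theta_{\ct'}$ of size at most $|\ct|$, with a morphism $j$ from the first part and a morphism $e_{\ct'}$ from the second. Since $g \circ e_\ct$ is the inclusion, Remark \ref{extraction-rmk} shows that $j \circ e_\ct$ is the restriction of $e_{\ct'}$. Let $\bc_{\ct'} := j (\bc_\ct)$. Then (\ref{capture-2}) is equation (\ref{extraction-eq}) for $\bI = (\emptyset, \emptyset)$.
\end{proof}

\subsection{Exhausting the alternations}

\begin{defin}
  Let $\cs \le \ct$ and let $\lambda$ be an infinite cardinal. An \emph{$(\cs, \lambda)$-layer of $\ct$} is a pair $(Y, Z)$ such that $Y \subseteq D_\ct \setminus D_\cs$ and $Z \subseteq E_\ct \setminus E_\cs$ both have order type $\lambda$.

  Take a copy of $\Theta_\ct (\emptyset, \emptyset)$. Through $e_\ct$, it gives a copy of $\Phi (D_\ct + E_\ct)$. The layer is \emph{good} if $\bc_\ct$ follows $\cs$ on $(Y, Z)$, and \emph{bad} otherwise.
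\end{defin}

By Remark \ref{follow-rmk}.(\ref{follow-type}), this depends only on a Galois type computed in $\Theta_\ct (\emptyset, \emptyset)$. Hence it does not depend on the copy, and a good (or bad) layer of $\ct$ remains good (or bad) in every extension of $\ct$.

Good layers can always be added:

\begin{lem}\label{good-lem}
  Let $\cs \le \ct$ and let $\lambda$ be an infinite cardinal. There is $\ct' \ge \ct$ of size $|\ct| + \lambda$ which has a good $(\cs, \lambda)$-layer disjoint from $D_\ct \cup E_\ct$.
\end{lem}
\begin{proof}
  Let $Y$ and $Z$ be new orders of type $\lambda$. Let $D_{\ct'} := D_\ct + Y$, $E_{\ct'} := Z + E_\ct$, and $\Theta_{\ct'} (I, J) := \Theta_\ct (Y + I, J + Z)$, with $e_{\ct'}$ and $\bc_{\ct'}$ inherited from $\ct$. Since $\Theta_{\ct'} (\emptyset, \emptyset) = \Theta_\ct (Y, Z)$, the tuple $\bc_{\ct'}$ follows $\ct$ on $(Y, Z)$. By Remark \ref{follow-rmk}.(\ref{follow-mon}), it also follows $\cs$ there.
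\end{proof}

If the independence property fails, the supply of bad layers must therefore run out:

\begin{lem}\label{max-lem}
  Let $\cs$ be a configuration and let $\lambda \ge |\cs|$. Assume that no formula $\psi (\bx, \bz)$ with $\ell (\bz) = \lambda$ has the independence property. Then there is $\ct \ge \cs$ such that:
  \begin{enumerate}
  \item $\lambda \le |\ct| < h (\lambda)$.
  \item No $\ct' \ge \ct$ with $|\ct'| = |\ct|$ has a bad $(\cs, \lambda)$-layer disjoint from $D_\ct \cup E_\ct$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Suppose not, and let $\mu := h (\lambda)$. We build a chain $\seq{\ct_i : i \le \mu}$ and pairs $\seq{(Y_i, Z_i) : i < \mu}$ such that $\ct_0 = \cs$ and for all $i < \mu$:
  \begin{enumerate}
  \item[(a)] $|\ct_i| \le \lambda + |i|$.
  \item[(b)] $(Y_i, Z_i)$ is an $(\cs, \lambda)$-layer of $\ct_{i + 1}$ disjoint from $D_{\ct_i} \cup E_{\ct_i}$.
  \item[(c)] $(Y_i, Z_i)$ is good if and only if $i$ is even.
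  \end{enumerate}

  \underline{This is enough:} Consider the blueprint
  $$\Phi^\ast (I) := \Phi (D_\cs + \lambda \cdot I + \lambda \cdot I^{\op} + E_\cs).$$
  It has size at most $\lambda$. Let $\bm$ enumerate $\Phi^\ast (1) = \Phi (D_\cs + \lambda + \lambda + E_\cs)$ in length $\lambda$, possibly with repetitions. Let $\psi (\bx, \bz)$ consist of the Galois type of $\bc_\cs e_\cs (\bm)$ in $\Theta_\cs (\lambda, \lambda)$.

  The orders $D_{\ct_i}$ grow to the right and the orders $E_{\ct_i}$ grow to the left. So by (b), $i < i'$ implies $Y_i < Y_{i'} < Z_{i'} < Z_i$ in $D_{\ct_\mu} + E_{\ct_\mu}$. Hence a copy of $\Theta_{\ct_\mu} (\emptyset, \emptyset)$ contains a copy of $\Phi^\ast (\mu)$, in which $\bm_i$ enumerates $\Phi (D_\cs + Y_i + Z_i + E_\cs)$. By (c) and Remark \ref{follow-rmk}.(\ref{follow-type}), $\models \psi[\bc_{\ct_\mu}, \bm_i]$ if and only if $i$ is even. By Lemma \ref{alt-lem}, $\psi$ has the independence property, a contradiction.

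  \underline{This is possible:} At limit stages, take the limit of the chain. If $i$ is even, get $\ct_{i + 1}$ from Lemma \ref{good-lem}. If $i$ is odd, then $\ct_i$ already has a layer, so $\lambda \le |\ct_i| < \mu$. We assumed that $\ct_i$ does not satisfy the conclusion of the lemma, and this gives $\ct_{i + 1}$.
\end{proof}

\subsection{Getting the strict order property}

\begin{thm}\label{dichotomy}
  Let $\kappa$ be the least cardinal such that $\kappa = \beth_\kappa > \theta$. At least one of the following holds:
  \begin{enumerate}
  \item\label{dich-1} Some formula $\psi (\bx, \bz)$ with $\ell (\bz) < \kappa$ has the independence property.
  \item\label{dich-2} Some formula $\chi (\bx, \bz)$ with $\ell (\bz) \le \kappa$ has the strict order property.
  \end{enumerate}
  Here $\bx$ is the same tuple of variables as in $\phi (\bx, \by)$.
\end{thm}
\begin{proof}
  Assume that (\ref{dich-1}) fails. Let $\cs_0$ be the configuration with $D_{\cs_0} = E_{\cs_0} = \emptyset$, $\Theta_{\cs_0} (I, J) := \Phi (I + \{\ast\} + J)$, $e_{\cs_0}$ the inclusion, and $\bc_{\cs_0} := \ba_\ast$. It has size $\theta$. By the choice of $\Phi$:
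  \begin{equation}\label{sides-eq}
    \begin{array}{l}
      \text{if $\bd$ follows $\cs_0$ on $(\{t\}, \emptyset)$, then $\models \neg \phi[\bd, \bb_t]$;} \\
      \text{if $\bd$ follows $\cs_0$ on $(\emptyset, \{t\})$, then $\models \phi[\bd, \bb_t]$.}
    \end{array}
  \end{equation}

  Given $\cs_n$ of size less than $\kappa$, let $\lambda_n := h (|\cs_n|) < \kappa$ and let $\cs_{n + 1} \ge \cs_n$ be given by Lemma \ref{max-lem} for $\cs_n$ and $\lambda_n$. Thus $\lambda_n \le |\cs_{n + 1}| < \kappa$. Let $\cs$ be the limit of $\seq{\cs_n : n < \omega}$, and let $D := D_\cs$, $E := E_\cs$, and $\lambda := \sup_{n < \omega} \lambda_n \le \kappa$.

  Fix an order
  $$Z := \cdots + Z_2 + Z_1 + Z_0,$$
  where $Z_n$ has order type $\lambda_n$. For $Y$ of order type $\lambda$, write $Y \rest \lambda_n$ for its initial segment of type $\lambda_n$. Fix an enumeration of $\Phi (D + \lambda + Z + E)$ in length $\lambda$, and let $\bm_Y$ be the corresponding enumeration of $\Phi (D + Y + Z + E)$. By Remark \ref{follow-rmk}.(\ref{follow-type}), there is a formula $\chi (\bx, \bz)$ such that, for any such $Y$ and any copy of $\Phi (D + Y + Z + E)$:
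  $$\models \chi[\bd, \bm_Y] \iff \bd \text{ follows } \cs_n \text{ on } (Y \rest \lambda_n, Z_n) \text{ for every } n < \omega.$$

  We claim that if $Y$ and $Y'$ have order type $\lambda$, then in any copy of $\Phi (D + Y + Y' + Z + E)$ we have
  $$\chi (\sea, \bm_{Y'}) \subsetneq \chi (\sea, \bm_Y).$$
  This implies (\ref{dich-2}): for any $\mu$, the $\mu$ blocks of type $\lambda$ in a copy of $\Phi (D + \lambda \cdot \mu^{\op} + Z + E)$ give a strictly increasing chain of length $\mu$.

  \begin{itemize}
  \item \underline{The inclusion holds:} Assume $\models \chi[\bd, \bm_{Y'}]$ and let $n < \omega$. Consider the suborder
    $$D_{\cs_{n + 1}} + (Y \rest \lambda_n) + (Y' \rest \lambda_{n + 1}) + Z_{n + 1} + Z_n + E_{\cs_{n + 1}}.$$
    We know that $\bd$ follows $\cs_{n + 1}$ on $(Y' \rest \lambda_{n + 1}, Z_{n + 1})$, that $\lambda_{n + 1} = h (|\cs_{n + 1}|)$, and that $\lambda_n \le |\cs_{n + 1}|$. So Lemma \ref{capture-lem} applies to $\ct := \cs_{n + 1}$, $P := Y \rest \lambda_n$, and $Q := Z_n$. Let $\ct'$ be the resulting extension. It has the same size as $\cs_{n + 1}$, and $(P, Q)$ is an $(\cs_n, \lambda_n)$-layer of $\ct'$ disjoint from $D_{\cs_{n + 1}} \cup E_{\cs_{n + 1}}$. By the choice of $\cs_{n + 1}$, this layer is good. Computed in the copy $g_0$ of Lemma \ref{capture-lem}.(\ref{capture-2}), this says that $\bd$ follows $\cs_n$ on $(Y \rest \lambda_n, Z_n)$. Since $n$ was arbitrary, $\models \chi[\bd, \bm_Y]$.

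  \item \underline{The inclusion is strict:} By Remark \ref{follow-rmk}.(\ref{follow-ex}), some $\bd$ follows $\cs$ on $(Y, Y' + Z)$. By Remark \ref{follow-rmk}.(\ref{follow-mon}), $\models \chi[\bd, \bm_Y]$. Let $t$ be the first point of $Y'$. By the same remark, $\bd$ follows $\cs_0$ on $(\emptyset, \{t\})$. If we had $\models \chi[\bd, \bm_{Y'}]$, then $\bd$ would also follow $\cs_0$ on $(\{t\}, \emptyset)$, contradicting (\ref{sides-eq}). \qedhere
  \end{itemize}
\end{proof}

\section{Reduction to one variable}\label{one-var-sec}

In first-order logic, one reduces to a single variable by induction on the length of $\bx$. Here $\bx$ may be infinite, and the Galois type of a tuple need not be determined by the types of its proper initial segments. Instead, we move the elements of the tuple one at a time into the constant part of a blueprint. This process is compatible with limits.

The argument is the same for the two properties. We let $G$ be the functor $G (I) := 2 \cdot I$ when dealing with the independence property, and $G (I, J) := I + J$ when dealing with the order property. We write $\bI$ for an argument of $G$, and $\emptyset$ or $\lambda$ for the argument all of whose entries are $\emptyset$ or $\lambda$.

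\begin{defin} \
  \begin{enumerate}
  \item A \emph{$G$-system} is a triple $(\Phi, \Psi, e)$, where $\Phi$ is a blueprint, $\Psi$ is a blueprint in as many variables as $G$, and $e : \Phi \circ G \to \Psi$ is a morphism.
  \item An \emph{extension} of it is a $G$-system $(\Phi', \Psi', e')$ together with morphisms $p : \Phi \to \Phi'$ and $j : \Psi \to \Psi'$ such that $e'_{\bI} \circ p_{G (\bI)} = j_{\bI} \circ e_{\bI}$ for all $\bI$.
  \item An element $c \in \Psi (\emptyset)$ is \emph{indifferent} if the following holds for every $\bI$, every linear order $L$, and every enumeration $\bm$ of $\Phi (L)$: the Galois type in $\Psi (\bI)$ of $c$ followed by $e_{\bI} (\Phi (u) (\bm))$ is the same for all order embeddings $u : L \to G (\bI)$.
  \end{enumerate}
\end{defin}

As with configurations, chains of $G$-systems have limits.

\begin{lem}\label{absorb-lem}
  If $c$ is indifferent in $(\Phi, \Psi, e)$, then there is an extension $(\Phi', \Psi', e')$ such that $j (c) \in e'[\Phi' (\emptyset)]$.
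\end{lem}
\begin{proof}
  If $G (I) = 2 \cdot I$, let $\Phi' (I) := \Psi (I)$ and embed $I$ into $G (I)$ as the set of first points of the pairs. If $G (I, J) = I + J$, let $\Phi' (I) := \Psi (I, \emptyset)$ and identify $I$ with $G (I, \emptyset)$. In both cases, composing with $e$ gives a morphism $p : \Phi \to \Phi'$. Moreover $c \in \Psi (\emptyset) = \Phi' (\emptyset)$.

  Let $\lambda := h (|\Psi|)$ and $L := G (\lambda)$, and let $\bm$ enumerate $\Phi (L)$. We have two embeddings
  $$p_L : \Phi (L) \to \Phi' (L) \qquad \text{and} \qquad e_\lambda : \Phi (L) \to \Psi (\lambda).$$
  Both targets are values of $\Psi$, so both embed over $\Psi (\emptyset)$ into $\Psi (\bI)$ for a big enough $\bI$. By naturality, each of the two maps then takes the form $e_{\bI} \circ \Phi (u)$ for an order embedding $u : L \to G (\bI)$. As $c$ is indifferent, $c \, p_L (\bm)$ and $c \, e_\lambda (\bm)$ have the same Galois type. So there are $K$-embeddings $f_0 : \Phi' (L) \to \sea$ and $f_1 : \Psi (\lambda) \to \sea$ with $f_0 \circ p_L = f_1 \circ e_\lambda$ and $f_0 (c) = f_1 (c)$.

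  Apply Fact \ref{extraction} to $F := (\Phi' \circ G) \sqcup \Psi$ and $f := f_0 \sqcup f_1$. We get a blueprint $\Psi'$ and morphisms $e' : \Phi' \circ G \to \Psi'$ and $j : \Psi \to \Psi'$. By Remark \ref{extraction-rmk}, they form an extension and $e' (c) = j (c)$.
\end{proof}

\begin{thm}\label{one-var}
  If $K$ has the independence property, then some formula $\psi (x, \bz)$ with $x$ a single variable has it. The same holds for the order property.
\end{thm}
\begin{proof}
  Let $\phi (\bx, \by)$ have the property in question. There are a $G$-system $(\Phi, \Psi, e)$, tuples $\ba$ from $\Psi (\emptyset)$ and $\bb$ from $\Phi (1)$, and points $t, t'$ of some $G (\bI)$, such that in $\Psi (\bI)$:
  \begin{equation}\label{differ-eq}
    \gtp (\ba \, e (\bb_t)) \neq \gtp (\ba \, e (\bb_{t'})).
  \end{equation}
  For the independence property, this is Lemma \ref{alt-lem}.(\ref{alt-3}). For the order property, take $\Phi$ from Lemma \ref{op-blueprint}, $\Psi (I, J) := \Phi (I + \{\ast\} + J)$, and the tuple $\ba_\ast$.

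  Write $\ba = \seq{a_\alpha : \alpha < \ell (\bx)}$. Try to build a chain of extensions, taking limits at limit stages and applying Lemma \ref{absorb-lem} to the image of $a_\alpha$ at stage $\alpha$. Suppose this succeeds. In the final system the image of $\ba$ comes from the constant part $\Phi (\emptyset)$, so the two types in (\ref{differ-eq}) are equal. This is impossible, as extensions preserve Galois types. Therefore some $G$-system, which we again call $(\Phi, \Psi, e)$, has an element $c$ that is not indifferent. Let $\bI$, $L$, $\bm$, and $u_0, u_1 : L \to G (\bI)$ witness this, and let $q_0 \neq q_1$ be the two Galois types.

  \begin{itemize}
  \item \underline{The independence property:} Here $\bI$ is a single order $I_0$. Let $\Phi^\ast (I) := \Phi (L \cdot I)$ and $\mu := h (|\Phi^\ast|)$. The order $G (I_0 \cdot \mu)$ consists of $\mu$ consecutive copies of $G (I_0)$. Embed $L$ into the $i$th one by $u_0$ if $i$ is even and by $u_1$ if $i$ is odd. Inside a copy of $\Psi (I_0 \cdot \mu)$, this gives a copy of $\Phi^\ast (\mu)$ such that $\gtp (c \bm_i) = q_0$ if and only if $i$ is even. By Lemma \ref{alt-lem}, $\{q_0\}$ has the independence property.

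  \item \underline{The order property:} Here $\bI = (I_0, I_1)$. An embedding $u : L \to I_0 + I_1$ induces a cut of $L$, and by naturality the corresponding type depends only on that cut. Exchanging $u_0$ and $u_1$ if needed, we can write $L = L_0 + L_1 + L_2$, where $q_0$ comes from the cut before $L_1$ and $q_1$ from the cut after $L_1$. Given $\mu$, take a copy of $\Phi (L_0 + L_1 \cdot \mu + L_2)$, and let $\bm_i$ be the image of $\bm$ that uses the $i$th copy of $L_1$. For $i < \mu$, cut the index order just after the $i$th copy of $L_1$, obtaining $(I, J)$. Extend our copy along $e$ to a copy of $\Psi (I, J)$, and let $c_i$ be the image of $c$. Then $\gtp (c_i \bm_{i'}) = q_0$ if and only if $i < i'$. Thus $\{q_0\}$ has the order property. \qedhere
  \end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-ab}]
  By Remark \ref{jep-rmk}, we may assume Hypothesis \ref{monster-hyp}. Trivially (3) implies (2), and (2) implies (1) by Remark \ref{op-rmk}.(\ref{easy-dir}). If (1) holds, Theorem \ref{one-var} gives a formula $\phi (x, \by)$ with the order property. Applying Theorem \ref{dichotomy} to it gives (3).
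\end{proof}

\begin{proof}[Proof of Theorem \ref{tame-ab}]
  By \cite[Theorem 4.13]{vasey}, an $\LS (K)$-tame AEC with amalgamation is Galois stable in some $\lambda \ge \LS (K)$ exactly when it fails the order property. There is only a set of classes in Remark \ref{jep-rmk}, so if the order property holds, then it holds in one of them. Now use Remark \ref{op-rmk}.(\ref{op-same}) and Theorem \ref{main-ab}.
\end{proof}

\section{Partial orders and linear orders}\label{orders-sec}

\subsection{Consequences of the dichotomy}

Say that $K$ has the \emph{tree property} if there is a formula $\phi (\bx, \by)$ such that for every $\mu$ there is $\seq{\bb_\eta : \eta \in \fct{<\mu}{\mu}}$ satisfying the following. The sets $\phi (\sea, \bb_\eta)$ along any branch have a common element, and the sets attached to distinct immediate successors of a node are disjoint.

\begin{cor}\label{consequences}
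  Assume that $K$ has the order property but not the independence property. Then:
  \begin{enumerate}
  \item\label{cons-1} Some formula defines a strict partial order $\lhd$ on tuples into which every linear order embeds.
  \item\label{cons-2} $K$ has the tree property.
  \item\label{cons-3} There is $\theta$ such that for every infinite $\lambda = \lambda^\theta$, if $K_\lambda$ has a universal member, then there is a universal linear order of size $\lambda$.
  \end{enumerate}
\end{cor}
\begin{proof} \
  \begin{enumerate}
  \item By Theorem \ref{dichotomy}, some $\chi$ has the strict order property. Let $\bb \lhd \bb'$ mean $\chi (\sea, \bb) \subsetneq \chi (\sea, \bb')$. This relation is invariant, hence given by a formula. Applying Fact \ref{extraction} to a long chain, we get a blueprint $\Phi$ and a tuple $\bb$ from $\Phi (1)$ such that $\bb_i \lhd \bb_j$ whenever $i < j$, in any $\Phi (I)$.
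  \item Let $I$ be a $\mu^+$-saturated dense order. By induction on the length of $\eta \in \fct{<\mu}{\mu}$, choose $s_\eta < t_\eta$ in $I$ so that the closed intervals $[s_\eta, t_\eta]$ are nested along branches and disjoint for distinct immediate successors of a node. By saturation, the open intervals along a branch have a common point. The formula $\by_0 \lhd \bx \lhd \by_1$ with the parameters $\bb_{s_\eta} \bb_{t_\eta}$ is as required.
  \item Let $\theta := |\Phi| + |\ell (\bb)|$ and let $M$ be universal in $K_\lambda$. Extend $\lhd$ to a linear order on $\fct{\ell (\bb)}{M}$, a set of size $\lambda$. If $|I| = \lambda$, then $\Phi (I)$ embeds into $M$, so $I$ embeds into this linear order. \qedhere
  \end{enumerate}
\end{proof}

Kojman and Shelah \cite{kojman-shelah} showed that universal linear orders fail to exist in many cardinals when the generalized continuum hypothesis fails. Part (\ref{cons-3}) transfers their results to $K$, at cardinals $\lambda = \lambda^\theta$.

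\subsection{A class with no invariant linear order}

Simon \cite{simon} proved that an unstable first-order theory without the independence property has a $\bigvee$-definable \emph{linear} quasi-order with infinitely many classes. We show that Corollary \ref{consequences}.(\ref{cons-1}) has no such strengthening, even when Galois types are determined by their finite restrictions.

\begin{defin}\label{random-def}
  For a set $X$, let $Q (X)$ be the compact space of linear quasi-orders on $X$. Let $K^{\mathrm{r}}$ be the class of sets $X$ equipped with a Radon probability measure on $Q (X)$. We regard these as relational structures: for each $n$ and each probability distribution $\rho$ on $Q (n)$, a relation $R_\rho$ holds of the $n$-tuples whose induced distribution is $\rho$. We order $K^{\mathrm{r}}$ by substructure.
\end{defin}

\begin{proof}[Proof of Theorem \ref{example-ab}]
  Any consistent family of distributions on the finite subsets of $X$ comes from a unique Radon measure, so $K^{\mathrm{r}}$ is a universal class.

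  \underline{Monster model and order property:} Let $X_1$ and $X_2$ intersect in a common substructure $X_0$, possibly empty. Assume first that they are finite. Choose the two random quasi-orders so that they agree on $X_0$ and are conditionally independent given their restriction to $X_0$. Then extend each outcome to a linear quasi-order of $X_1 \cup X_2$. This gives an amalgam. The general case follows by compactness of the space of Radon probability measures on $Q (X_1 \cup X_2)$. So Hypothesis \ref{monster-hyp} holds, and Galois types are quantifier-free types. Measures concentrated on a single linear order give the order property.

  \underline{No independence property:} The counting argument here is a special case of Ben Yaacov's \cite{by}. Suppose the independence property holds. By Theorem \ref{one-var}, it holds for a formula in one variable. Lemma \ref{alt-lem}.(\ref{alt-3}) gives two Galois types $q_0 \neq q_1$, one for each point of a pair. The proof of that lemma gives an indiscernible sequence $\seq{\bb_i : i < \omega}$ and elements $a_s$, for $s \in \fct{\omega}{2}$, such that $\gtp (a_s \bb_i) = q_{s (i)}$.

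  If one of the two types says that $x$ equals a coordinate of $\by$, then this coordinate of $\bb_i$ does not depend on $i$, so the other type says it too. Thus the types differ in the probability of some event $\sigma (x, \by)$ that depends only on how $x$ and finitely many, say $r$, coordinates of $\by$ are ordered. Say $q_\ell$ gives $\sigma$ probability $p_\ell$, where without loss of generality $p_0 < p_1$.

  Fix $n$, pad each $s \in \fct{n}{2}$ with zeros, and work in a model containing all the $a_s$ and $\bb_i$. Consider the random variable
  $$S_s := \sum_{i < n} (2 s (i) - 1) \, \mathbf{1}_{\sigma (a_s, \bb_i)}.$$
  The average over $s \in \fct{n}{2}$ of its expectation is $n (p_1 - p_0) / 2$. On the other hand, fix an outcome of the quasi-order. A point has at most $2rn + 1$ positions relative to $rn$ given points. So as $s$ varies, the vector $\seq{\mathbf{1}_{\sigma (a_s, \bb_i)} : i < n}$ takes at most $2rn + 1$ values. The average over $s$ of the maximum of $N$ sums of the form $\sum_{i < n} (2 s (i) - 1) v_i$, with each $v_i \in \{0, 1\}$ fixed, is at most $\sqrt{2 n \log N}$ (the usual maximal inequality for sums of random signs). Hence $n (p_1 - p_0) / 2 \le \sqrt{2 n \log (2rn + 1)}$, which is false for large $n$.

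  \underline{No linear order:} Let $\preceq$ be a linear quasi-order on a class of tuples of a fixed length, invariant under the automorphisms that fix a set $A$ pointwise. Suppose it has unboundedly many classes. By the Erd\H{o}s-Rado theorem, there are pairwise inequivalent $\ba_0, \ldots, \ba_3$ such that the type of $\ba_i \ba_j$ over $A$ is the same for all $i < j$. Any element that occurs in two of these tuples, or in one of them and in $A$, occupies the same coordinates in all four. Add these elements to $A$.

  Adjoin a tuple $\bm$ that satisfies the same equalities over $A$ as $\ba_0$ and otherwise consists of new elements. To extend the measure, toss a fair coin independently of the random quasi-order on $A \ba_0 \ldots \ba_3$. Tie each coordinate of $\bm$ with the corresponding coordinate of $\ba_0$ on heads, and of $\ba_3$ on tails. Embed the result into $\sea$ over $A \ba_0 \ldots \ba_3$.

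  Let $i \in \{1, 2\}$. The distribution of $\ba_i \bm$ over $A$ is the average of the distributions of an increasing pair and of a decreasing pair. So is the distribution of $\bm \ba_i$. Hence an automorphism fixing $A$ exchanges $\ba_i$ and $\bm$. It follows that $\bm$ is in the domain of $\preceq$ and, as $\preceq$ is linear, that $\bm$ is equivalent to $\ba_i$. So $\ba_1$ is equivalent to $\ba_2$, a contradiction.
\end{proof}

\end{document}
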